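\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Short proofs of the Guo--Luo rigidity theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo and Luo proved that Penner's simplicial coordinate maps the decorated Teichm\"uller space diffeomorphically onto an explicit convex polytope. We prove this in about a page by minimizing a sum of exponentials. We also reprove their two companion rigidity theorems, using a sum of squares for generalized circle packings and a maximum principle for generalized circle patterns. Their further assertion that packings realize all positive curvatures fails for some weights, and we determine exactly when it holds.
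\end{abstract}

\maketitle

\section{Introduction}

\subsection{Variational principle}
In \cite{gl}, Guo and Luo extend theorems of Penner, Thurston and Bobenko--Springborn by a method that goes back to Colin de Verdi\`ere \cite{cdv}. They show that a Jacobian is symmetric, prove it definite by computing minors, and integrate a closed $1$-form to get an energy. To find images they use the continuity method and study degenerating triangles.

Our main purpose is a simpler proof of their extension of Penner's theorem (Theorem \ref{A}). It occupies \S2, which can be read alone. Their other two theorems are treated in \S\S3--5. No statement of \cite{gl} is assumed. Beyond elementary geometry we use only Penner's length coordinates and the classical facts on right-angled hexagons, each stated where it is needed.

\subsection{Generalized hyperbolic triangles}
We keep the conventions of \cite{gl}. A vertex of a \emph{generalized triangle} in $\mathbb H^2$ has type $1$ if it is an ordinary point, type $0$ if it is an ideal point with a chosen horocycle, and type $-1$ if it is a geodesic segment perpendicular to both adjacent edges. Its \emph{angle} is, respectively, the usual angle, twice the length of the horocyclic arc between the edges, or the length of the segment. The \emph{length} of an edge is the signed distance between the points, horocycles or segments at its ends.

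Put $I_1=(0,\pi]$, $I_0=I_{-1}=J_1=J_{-1}=\R_{>0}$ and $J_0=\R$, and let $\mathring I_\delta$ be the interior of $I_\delta$. Put
\[
\rho_1(t)=\sin t,\quad \rho_0(t)=t,\quad \rho_{-1}(t)=\sinh t,\qquad
\tau_\sigma(t)=\tfrac12(e^t-\sigma e^{-t}).
\]

\subsection{Penner's map}
Let $T$ be an ideal triangulation of a punctured surface $S$, with punctures $V$ and edges $E$. A point of the decorated Teichm\"uller space $T_c(S)\times\R^V_{>0}$ is a complete hyperbolic metric of finite area, up to isotopy, with a horocycle at each cusp. It turns each face of $T$ into a triangle of type $(0,0,0)$. Penner's map $\Psi$ assigns to it the vector in $\R^E$ with entries
\[
\Psi(e)=\frac{b+c-a}2+\frac{b'+c'-a'}2 .
\]
Here $a,b,c$ and $a',b',c'$ are the angles of the triangles on the two sides of $e$, with $a,a'$ opposite to $e$.

An \emph{edge cycle} is a closed path through the triangles of $T$ that leaves each triangle by a side other than the one by which it entered. Let $P(T)$ be the set of $z\in\R^E$ with $z(e_1)+\dots+z(e_k)>0$ whenever $e_1,\dots,e_k$ are the successive edges crossed by an edge cycle. Penner \cite{p} showed that each nonnegative vector in $P(T)$ is attained by $\Psi$ exactly once. The full result is the following.

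\begin{theorem}[Guo--Luo {\cite[Theorem 1.2]{gl}}]\label{A}
If $\chi(S)<0$, then $P(T)$ is defined by finitely many of its inequalities, and $\Psi$ is a diffeomorphism from $T_c(S)\times\R^V_{>0}$ onto $P(T)$.
\end{theorem}

The proof in \cite{gl} follows the strategy of Luo \cite{l}. So does Yang's \cite{y}, which covers a deformation of $\Psi$. Our starting point is that the energy, defined in \cite{gl} by an integral, equals the sum of all angles up to sign and an additive constant. This is a sum of exponentials of linear forms. Its convexity is evident, and one minimization replaces the analysis of degenerations.

The two tools we apply to it are classical. One is the convexity argument for the range of the gradient of such a sum, familiar from toric moment maps \cite[\S4.2]{f}. The other is the construction of normal curves from their intersection numbers; see \cite{p2} for the relation of these numbers to Penner's coordinates. Both arguments are given in full.

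\subsection{Generalized circle packings}
The next construction is modeled on Thurston's circle packings \cite{th}. Take a closed triangulated surface with vertices $V$ and edges $E$. Fix $\eps\in\{0,-1\}$, $\delta\in\{-1,0,1\}$ and $\Phi:E\to I_\delta$. Given radii $r\in J_{\eps\delta}^V$, build for each edge $ij$ the triangle of type $(\eps,\eps,\delta)$ in which edges of lengths $r_i,r_j$ meet at a vertex of type $\delta$ and angle $\Phi(ij)$. Call its third length $l_{ij}$. When $\delta=1$ and $\Phi(ij)=\pi$, the triangle collapses and $l_{ij}=r_i+r_j$.

Let $\mathcal N$ be the set of $r$ for which all these triangles exist. For $r\in\mathcal N$, the lengths $l_{ij}$ turn each face into a triangle of type $(\eps,\eps,\eps)$. The \emph{curvature} $\widetilde K_i$ is the sum of the angles of the faces at $i$.

\begin{theorem}[Guo--Luo {\cite[Theorem 1.4]{gl}}]\label{B}
The map $\widetilde K:\mathcal N\to\R^V_{>0}$ is a smooth embedding. It is onto if $\eps=0$.
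\end{theorem}

Xu and Zheng \cite{xz2} prove rigidity for a larger class of structures using the geometry of face centers. Here the case $\eps=-1$ comes from a single identity, Lemma \ref{squares}.

In \cite{gl} surjectivity is also claimed for $\eps=-1$ and every $\Phi$, and the claim reappears in \cite{xz1,xz2}. \emph{We do not prove that claim, because it is false.} To state its replacement, put $b_1=\pi/2$, $b_0=b_{-1}=\infty$, and
\[
U=\{s\in(0,b_\delta)^V \mid s_i+s_j<\Phi(ij)\text{ for all edges }ij\}.
\]
An edge $ij$ is \emph{tight} at $s\in\overline U$ if $s_i+s_j=\Phi(ij)$. Call $s\in\partial U$ \emph{exceptional} if its tight edges are exactly the edges $ij$ with $s_is_j=0$.

\begin{theorem}\label{image}
For $\eps=-1$, the image of $\widetilde K$ is $\R^V_{>0}$ if and only if there is no exceptional point. There is none if every vertex $i$ lies on a face $ijk$ with $\Phi(jk)\le\Phi(ij)+\Phi(ik)$ and, when $\delta=1$, also on an edge with $\Phi\le\pi/2$.
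\end{theorem}

For a counterexample, take the boundary of a tetrahedron, with $\Phi=\frac12$ on the three edges at one vertex and $\Phi=\frac32$ on the others. The point $(0,\frac12,\frac12,\frac12)$ is exceptional for each $\delta$.

\subsection{Generalized circle patterns}
Take a cell decomposition of a closed surface with edges $E$ and $2$-cells $F$. Fix $\eps,\delta\in\{-1,0,1\}$ and $\Phi:E\to\mathring I_\delta$. Given $r\in J^F_{\eps\delta}$ and an edge $e$ between cells $f,f'$, build the triangle of type $(\eps,\eps,\delta)$ with lengths $r_f,r_{f'}$ and included angle $\Phi(e)$. Label the far ends of these two edges by $f$ and $f'$. Let $\mathcal E$ be the set of $r$ for which all these triangles exist. For $h\in\R$ put
\[
K_h(f)=\sum_\alpha 2\int_1^{\alpha}\rho_\eps(t)^h\,dt,
\]
where $\alpha$ runs over the angles at vertices labeled $f$.

\begin{theorem}[Guo--Luo {\cite[Theorem 1.6]{gl}}]\label{C}
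For all $\eps,\delta,\Phi$ and $h$, the map $K_h:\mathcal E\to\R^F$ is a smooth embedding.
\end{theorem}

The case $\eps=\delta=1$, $h=0$ is due to Bobenko and Springborn \cite{bs}. The proof in \cite{gl} uses a coordinate and an energy for each $h$. We use the maximum principle, a standard tool for circle patterns (see He \cite{he}), which handles all $h$ at once.

\section{A proof of Theorem \ref{A}}

All three embedding statements will follow from one observation.

\begin{lemma}\label{mono}
Let $X\subset\R^n$ be open and convex, and let $G:X\to\R^n$ be smooth. Suppose that for each $x\ne0$ there is a vector $y$ with $y\cdot dG_p(x)>0$ for all $p\in X$. Then $G$ is a diffeomorphism onto an open set.
\end{lemma}

\begin{proof}
Each $dG_p$ is invertible. If $p$ and $p+x$ are distinct points of $X$, then $y\cdot G(p+\lambda x)$ is strictly increasing for $\lambda\in[0,1]$. So $G$ is injective.
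\end{proof}

\subsection{Penner's map is an embedding}
We use Penner's coordinates \cite{p}: the edge lengths give a diffeomorphism $T_c(S)\times\R^V_{>0}\to\R^E$, whose inverse glues decorated ideal triangles so that the horocycles match. Thus $\Psi$ is a function of $l\in\R^E$.

In an ideal triangle, the three mutually tangent horocycles cut out arcs of length $1$. Push them toward their vertices by signed distances $t_1,t_2,t_3$. The angle at vertex $i$ becomes $2e^{-t_i}$, and the opposite edge gets length $l_i=t_j+t_k$. Accordingly, for a corner $c$ of $T$ with adjacent sides $e_j,e_k$ and opposite side $e_i$, define the linear form
\[
t_c(l)=\tfrac12\bigl(l(e_j)+l(e_k)-l(e_i)\bigr).
\]
The angle at $c$ is $\theta_c=2e^{-t_c(l)}$. Each coordinate of $\R^E$ is a sum of two of the forms $t_c$, so they vanish simultaneously only at $0$.

In the definition of $\Psi$, the corner $c$ contributes $\theta_c/2$ to each adjacent side and $-\theta_c/2$ to the opposite side. Hence
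\begin{equation}\label{key}
\Psi(l)\cdot m=\sum_c 2e^{-t_c(l)}\,t_c(m)\qquad\text{for all }m\in\R^E.
\end{equation}
Differentiating in the direction $m\ne0$ gives
\[
-m\cdot d\Psi_l(m)=\sum_c2e^{-t_c(l)}\,t_c(m)^2>0 .
\]
By Lemma \ref{mono}, $\Psi$ is a diffeomorphism onto an open set.

\subsection{The image of Penner's map}
Let $M=\{m\in\R^E\mid t_c(m)\ge0\text{ for all }c\}$. For an edge cycle $\gamma$, let $m_\gamma(e)$ be the number of times $\gamma$ crosses $e$. Then $P(T)$ is defined by the inequalities $z\cdot m_\gamma>0$.

\begin{lemma}\label{cone}
A vector $z$ lies in $P(T)$ if and only if $z\cdot m>0$ for all nonzero $m\in M$. Finitely many edge cycles suffice to define $P(T)$.
\end{lemma}

\begin{proof}
The number of times $\gamma$ cuts off the corner $c$ is $t_c(m_\gamma)$, so $m_\gamma\in M\setminus\{0\}$. It remains to see that finitely many of the $m_\gamma$ generate $M$.

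As a rational polyhedral cone, $M$ is generated by finitely many rational vectors. Scale such a generator $m$ so that all $t_c(m)$ are integers, and draw $t_c(m)$ parallel arcs across each corner $c$. Exactly $m(e)$ arcs arrive at the edge $e$ from each side, so the arcs join up into closed curves. These curves are edge cycles $\gamma$, and $m$ is the sum of their vectors $m_\gamma$.
\end{proof}

By \eqref{key} and Lemma \ref{cone}, $\Psi$ takes values in $P(T)$. Conversely, let $z\in P(T)$, and consider the convex function
\[
H(l)=\sum_c2e^{-t_c(l)}+z\cdot l .
\]
By \eqref{key}, $\nabla H=z-\Psi$. For each $m\ne0$ we have $H(\lambda m)\to+\infty$ as $\lambda\to+\infty$. Indeed, if $m\notin M$ then one term grows exponentially, and if $m\in M$ then $z\cdot m>0$. So the closed convex set $\{H\le H(0)\}$ contains $0$ but no ray from $0$, and is therefore compact. Hence $H$ attains its minimum, and at that point $\Psi(l)=z$. This proves Theorem \ref{A}. \qed

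\section{The cosine law}

Fix $\phi\in I_\delta$. Consider a triangle of type $(\eps,\eps,\delta)$ in which edges of lengths $r_1,r_2\in J_{\eps\delta}$ meet at a vertex of type $\delta$ and angle $\phi$. Let $l$ be the third length, and let $\alpha_i$ be the angle at the far end of the edge of length $r_i$.

If $\eps=0$, the three geodesics depend only on $\phi$, and $r_1,r_2\in\R$ merely position two horocycles. So the triangle always exists, and
\begin{equation}\label{ideal}
l-r_1-r_2\quad\text{and}\quad\alpha_ie^{r_i}\quad\text{do not depend on }r_1,r_2.
\end{equation}

Now let $\eps=\pm1$. Write $\tau=\tau_{\eps\delta}$, $\tau_i=\tau(r_i)$, $\tau_i'=\tau'(r_i)$, $\eta=2\rho_\delta(\phi/2)^2$, and
\[
C=\eps\cosh(r_1-r_2)+\eta\,\tau_1\tau_2 .
\]
The following laws are known. We derive them for completeness.

\begin{lemma}\label{trig}
For $\eps=1$ the triangle always exists. For $\eps=-1$ it exists if and only if $C>1$. When it exists,
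\[
\cosh l=C,\qquad \sinh l\;\rho_\eps'(\alpha_1)=\frac{\partial C}{\partial r_1},\qquad
\sinh l\;\rho_\eps(\alpha_1)=\rho_\delta(\phi)\,\tau_2 .
\]
\end{lemma}

\begin{proof}
In the hyperboloid model with signature $(-,+,+)$, the two given edges lie on the geodesics
\[
g_1(r)=(\cosh r,\sinh r,0),\qquad
g_2(r)=g_1(r)+\tau_\delta(r)\bigl(\tfrac{1-\delta}2\eta,\,-\tfrac{1+\delta}2\eta,\,\rho_\delta(\phi)\bigr).
\]
Indeed, for $\delta=1,0,-1$ respectively, $g_2$ is obtained from $g_1$ by a rotation through $\phi$, a horocyclic shift by $\phi/2$, or a perpendicular translation by $\phi$, based at $g_1(0)$. Put $v_i=g_i(r_i)$ if $\eps=1$, and $v_i=g_i'(r_i)$ if $\eps=-1$. With $n=(0,0,1)$, we get
\[
-\langle v_1,v_2\rangle=C,\qquad \langle n,v_2\rangle=\rho_\delta(\phi)\tau_2 .
\]

For $\eps=1$, the third edge joins $v_1$ to $v_2$. For $\eps=-1$, it is the shortest segment between the half-planes $\langle\,\cdot\,,v_i\rangle\ge0$, and it exists when they are at positive distance. This is equivalent to $C>1$, because their complements meet: both contain $g_1(r)$ for $r\in J_{-\delta}$ with $r<r_1,r_2$.

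Write $g=g_1(r_1)$ and $g'=g_1'(r_1)$. Following the third edge gives
\begin{align*}
v_2&=\cosh l\;g+\sinh l\,(-\cos\alpha_1\,g'+\sin\alpha_1\,n)&&(\eps=1),\\
v_2&=-\cosh l\;g'+\sinh l\,(\cosh\alpha_1\,g+\sinh\alpha_1\,n)&&(\eps=-1).
\end{align*}
Now take inner products with $v_1$, $\partial v_1/\partial r_1$ and $n$.
\end{proof}

As in \cite{gl}, up to sign, we replace each radius by
\[
s_i=\int_{r_i}^\infty\frac{dt}{\tau(t)},\qquad\text{so that}\quad dr_i=-\tau_i\,ds_i .
\]
This maps $J_{\eps\delta}$ diffeomorphically onto an open interval.

\begin{lemma}\label{domain}
Let $\eps=-1$. Then $s_i$ ranges over $(0,b_\delta)$, and the triangle exists if and only if $s_1+s_2<\phi$. Moreover $\tau_i'>0$, and
\begin{gather}
\cosh l=1+\frac{2\rho_\delta(\frac\phi2)^2-2\rho_\delta(\frac{s_1+s_2}2)^2}{\rho_\delta(s_1)\rho_\delta(s_2)},\label{length}\\
\frac{\partial\cosh l}{\partial s_1}=-(\tau_1'\cosh l+\tau_2').\label{dlength}
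\end{gather}
\end{lemma}

\begin{proof}
Evaluating the integral gives
\begin{align*}
&\cosh r=1/\sin s,\quad \sinh r=\cot s&&(\delta=1),\\
&e^r=2/s&&(\delta=0),\\
&\sinh r=1/\sinh s,\quad\cosh r=\coth s&&(\delta=-1).
\end{align*}
In each case $s$ has the stated range, $\tau_i'>0$, $\tau_i=1/\rho_\delta(s_i)$, and
\[
1+\cosh(r_1-r_2)=2\rho_\delta(\tfrac{s_1+s_2}2)^2\,\tau_1\tau_2 .
\]
So $C$ equals the right side of \eqref{length}, which exceeds $1$ exactly when $s_1+s_2<\phi$. Finally, \eqref{dlength} follows from
\[
\tau_1\frac{\partial C}{\partial r_1}-\tau_1'C=\tau_1'\cosh(r_1-r_2)-\tau_1\sinh(r_1-r_2)=\tau_2'. \qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{B} and \ref{image}}

\subsection{The case $\eps=0$}
We argue as in \cite{gl}. By \eqref{ideal}, the angle $2e^{(l_{jk}-l_{ij}-l_{ik})/2}$ of a face at $i$ is a positive constant times $e^{-r_i}$. The same is then true of $\widetilde K_i$. So $\widetilde K$ is a diffeomorphism from $\mathcal N=\R^V$ onto $\R^V_{>0}$.

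\subsection{Rigidity for $\eps=-1$}
Let $\{i,j,k\}=\{1,2,3\}$. Any positive $l_{12},l_{23},l_{13}$ are the lengths of alternate sides of a unique right-angled hexagon. Write $C_{ij}=\cosh l_{ij}$ and $S_{ij}=\sinh l_{ij}$. The side $\theta_i$ between $l_{ij}$ and $l_{ik}$ satisfies the cosine law
\begin{equation}\label{hex}
S_{ij}S_{ik}\cosh\theta_i=C_{jk}+C_{ij}C_{ik},
\end{equation}
and by the sine law $A=S_{ij}S_{ik}\sinh\theta_i$ does not depend on $i$. See \cite[\S3.5]{r}.

\begin{lemma}\label{squares}
Let $x\in\R^3$, let $c_1,c_2,c_3>0$, and put $p_{ij}=(x_iC_{ij}+x_j)/S_{ij}$. If the hexagon moves with velocity $\dot l_{ij}=-c_ip_{ij}-c_jp_{ji}$, then
\[
\sum_ix_i\dot\theta_i=\sum_i\frac{c_i}{\sinh\theta_i}
\Bigl((\cosh\theta_i-1)(p_{ij}^2+p_{ik}^2)+(p_{ij}-p_{ik})^2\Bigr).
\]
This is positive unless $x=0$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{five}
C_{ij}S_{ik}\cosh\theta_i-S_{ij}C_{ik}=S_{jk}\cosh\theta_j,
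\end{equation}
since by \eqref{hex} both sides equal $(C_{ik}+C_{ij}C_{jk})/S_{ij}$. So the derivative of \eqref{hex} reads
\[
A\dot\theta_i=S_{jk}\bigl(\dot l_{jk}-\cosh\theta_j\,\dot l_{ij}-\cosh\theta_k\,\dot l_{ik}\bigr).
\]
Hence $\sum_i x_i\dot\theta_i=-\sum_{i<j}q_{ij}\dot l_{ij}=\sum_ic_i(p_{ij}q_{ij}+p_{ik}q_{ik})$, where
\[
q_{ij}=q_{ji}=\frac{x_iS_{jk}\cosh\theta_j+x_jS_{ik}\cosh\theta_i-x_kS_{ij}}{A}
=\frac{p_{ij}\cosh\theta_i-p_{ik}}{\sinh\theta_i}.
\]
The last step applies \eqref{five} to the coefficient of $x_i$. Substituting gives the identity. Its right side vanishes only if all $p_{ij}$ do, and $p_{ij}=p_{ji}=0$ forces $x_i=x_j=0$ because $C_{ij}>1$.
\end{proof}

By Lemma \ref{domain}, the coordinates $s$ identify $\mathcal N$ with the convex set $U$. Let $s$ move with velocity $x\ne0$. By \eqref{dlength}, each face moves as in Lemma \ref{squares}, with $c_i=\tau_i'$. Summing over the faces gives $x\cdot d\widetilde K(x)>0$. Lemma \ref{mono} now completes the proof of Theorem \ref{B}. \qed

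\subsection{The image of $\widetilde K$ for $\eps=-1$}
Call $s^*\in\partial U$ \emph{bad} if $\widetilde K$ converges to a point of $\R^V_{>0}$ along some sequence in $U$ tending to $s^*$. Such a limit is not in the image, since $\widetilde K^{-1}$ is continuous. If no point is bad, then, as $U$ is bounded and nonempty, the image is a nonempty closed and open subset of $\R^V_{>0}$. Thus $\widetilde K$ is onto if and only if no point is bad. We show that the bad points are the exceptional ones.

Suppose $s^*$ is exceptional. For small $\lambda>0$, define $s\in U$ by $s_i=\lambda$ if $s_i^*=0$ and $s_i=s_i^*-2\lambda$ otherwise. Let $\lambda\to0$. By \eqref{length}, the length of an edge that is not tight at $s^*$ has a finite positive limit. On a tight edge of weight $\phi$,
\[
\cosh l=1+\frac{2\rho_\delta(\frac\phi2)^2-2\rho_\delta(\frac{\phi-\lambda}2)^2}{\rho_\delta(\lambda)\rho_\delta(\phi-2\lambda)}\longrightarrow2 .
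\]
Here we use that $2\rho_\delta(\phi/2)^2$ has derivative $\rho_\delta(\phi)$, which is positive because $\phi\le b_\delta$. So every face converges to a nondegenerate hexagon, and $s^*$ is bad.

Suppose $s^*$ is bad, and take limits along a sequence as in the definition. All angles stay bounded. Put $R_i=\rho_\delta(s_i)$ and $N_{ij}=R_iR_j\cosh l_{ij}$. Then \eqref{hex} becomes
\begin{equation}\label{boundary}
\cosh\theta_i=\coth l_{ij}\,\coth l_{ik}\Bigl(1+\frac{R_i^2N_{jk}}{N_{ij}N_{ik}}\Bigr).
\end{equation}
In particular no length tends to $0$. So by \eqref{length}, each tight edge $ij$ has $s_i^*s_j^*=0$.

Now let $s_i^*=0$. By \eqref{length}, the functions $N$ extend continuously to $\overline U$, and an edge $ij$ at $i$ is tight exactly when $N_{ij}(s^*)=0$. If no edge at $i$ were tight, their lengths would all tend to $\infty$, and \eqref{boundary} would give $\widetilde K_i\to0$. So some edge $ij$ is tight, and then $s_j^*=\Phi(ij)>0$. In a face $ijk$ on this edge, \eqref{boundary} at $j$ gives
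\[
R_j^2N_{ik}\le N_{ij}N_{jk}\cosh\theta_j\longrightarrow0,
\]
so $ik$ is tight too. Going around $i$, we find that all edges at $i$ are tight. Hence $s^*$ is exceptional.

For the last assertion of Theorem \ref{image}, let $s$ be exceptional. If some $s_i=0$, then in every face $ijk$ the edges $ij$ and $ik$ are tight and $jk$ is not. So $\Phi(ij)+\Phi(ik)=s_j+s_k<\Phi(jk)$. If no coordinate vanishes, then no edge is tight, and $s\in\partial U$ forces $\delta=1$ and some $s_i=\pi/2$. Then $\Phi>\pi/2$ on all edges at $i$. The hypothesis excludes both cases. \qed

\begin{remark}
In the tetrahedron example, the path above sends one radius to infinity while the angles at that vertex have positive limits. So the uniform convergence to $0$ asserted in \cite[Lemma 4.6]{gl} fails.
\end{remark}

\section{A proof of Theorem \ref{C}}

\subsection{The variation of an angle}
We return to the triangle of \S3. The next formula is implicit in \cite[\S5]{gl}. For type $(1,1,0)$ it is stated by Xiong and Xu \cite{xx}.

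\begin{lemma}\label{angle}
If $\eps=\pm1$ and $\phi\in\mathring I_\delta$, then $d\alpha_1$ is a positive multiple of $\cosh l\,ds_1-\eps\,ds_2$.
\end{lemma}

\begin{proof}
By Lemma \ref{trig},
\[
\rho_\delta(\phi)\frac{\rho_\eps'(\alpha_1)}{\rho_\eps(\alpha_1)}
=\eta\,\tau_1'+\eps\,\frac{\sinh(r_1-r_2)}{\tau_2}.
\]
Differentiate, using $\tau_1=\tau_2\cosh(r_1-r_2)+\tau_2'\sinh(r_1-r_2)$:
\[
-\frac{\rho_\delta(\phi)}{\rho_\eps(\alpha_1)^2}\,d\alpha_1
=\frac{C}{\tau_2}\,dr_1-\eps\frac{\tau_1}{\tau_2^2}\,dr_2
=-\frac{\tau_1}{\tau_2}\,(\cosh l\,ds_1-\eps\,ds_2). \qedhere
\]
\end{proof}

\subsection{The maximum principle}
If $\eps=0$, then by \eqref{ideal} each $K_h(f)$ is a function of $r_f$ alone with negative derivative, and we are done.

Let $\eps=\pm1$. By Lemmas \ref{trig} and \ref{domain}, $\mathcal E$ is open and convex in the coordinates $s$. Given a velocity $x\ne0$, choose $f$ with $|x_f|$ largest. Since $\cosh l>1$, each number $x_f\cosh l-\eps x_{f'}$ has the sign of $x_f$. By Lemma \ref{angle}, so does the derivative in the direction $x$ of every angle labeled $f$, at every point of $\mathcal E$. As $\rho_\eps(\alpha)^h>0$, so does the derivative of $K_h(f)$. Lemma \ref{mono} applies, with $y$ equal to $x_f$ times the $f$-th basis vector. \qed

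\end{document}
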